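\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\e}{\epsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Anisotropic Homogeneous Cosmologies to All Post-Newtonian Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In this paper we determine which Newtonian cosmologies are local limits of
general relativity. We prove that every smooth Newtonian flow of positive
density, of dust or of a barotropic fluid with positive sound speed, is on
bounded comoving balls a limit of exact solutions of the Einstein--Euler
equations. These solutions have post-Newtonian expansions to all orders. No
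boundary condition is imposed, so all Heckmann--Sch\"ucking cosmologies are
included, and no post-Newtonian order restricts their five arbitrary functions
of time.

Limits of spatially homogeneous dust spacetimes are then considered. For them
the arbitrary functions disappear and at most twelve parameters remain, even
if the structure constants diverge.

Finally we treat shear-free Newtonian dust which both rotates and expands.
Although Ellis's theorem forbids such motion in general relativity, it is a
limit of exact dust solutions with shear of order $c^{-2}$. We prove that this
rate cannot be improved, and that the approximating solutions cannot be
Bianchi models.
\end{abstract}

\section{Introduction}

A Newtonian cosmology can be trusted only as far as it approximates a
relativistic one. The homogeneous models of Heckmann and Sch\"ucking
\cite{hs} raise two doubts on this score. Their tidal field consists of five
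functions of time for which there is no equation. They also include shear-free
universes which rotate, expand and avoid the singularity \cite{hs,narlikar},
whereas Ellis \cite{ellis67} proved that shear-free relativistic dust cannot
both rotate and expand.

In \cite{rain} Rainsford applied the post-Newtonian theory of \cite{sr} to
these models. With a polynomial ansatz in the truncated equations, that paper
obtains a determined system for the tidal field. It also suggests that the
post-Newtonian terms remove the solutions which lack relativistic
counterparts. Whether its approximate solutions belong to exact ones is left
open, and the Bianchi types other than type I are not examined.

Much is now known about the Newtonian limit in the sense of Ehlers
\cite{ehlers}. Exact families with such a limit were constructed by Rendall
\cite{rendall94} for isolated collisionless matter and by Oliynyk
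\cite{oli07} for isolated fluids. For periodic fluids Oliynyk \cite{oli10}
reached any prescribed post-Newtonian order, and Liu and Oliynyk \cite{lo}
treated perturbations of Friedmann models for long times. In these results
boundary conditions fix the tidal field, so they do not cover the general
Heckmann--Sch\"ucking model. Particular anisotropic limits, such as that of
Bianchi I, are known explicitly \cite{rain,wallace}.

On the shear-free side, Senovilla, Sopuerta and Szekeres \cite{sss} gave a
covariant proof of Ellis's theorem and located the step which fails in
Newtonian theory. There is a linearised version \cite{nzioki}, and Bassett
\cite{bassett} has recently announced a proof for all barotropic fluids. These
results assume that the shear vanishes. Ellis \cite{ellis11} observed that the
rotating and expanding Newtonian models are not limits of \emph{shear-free}
solutions, and concluded that they are not acceptable approximations. What
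happens when the shear is merely small is raised as an open question in
\cite{ge}.

Here we settle the local problem. Every smooth Newtonian flow with positive
density extends to a formal post-Newtonian solution of infinite order
(Theorem~\ref{formal}), and every such series is the expansion of exact
solutions (Theorem~\ref{exact}). The closure found in \cite{rain} is therefore
a property of the ansatz and not of the field equations. Closure does hold for
dust if the relativistic solutions are themselves homogeneous, and we prove it
for all Bianchi types and tilts (Theorem~\ref{closure}). For rotating and
expanding shear-free dust, the least possible shear of the approximating
solutions is exactly of order $c^{-2}$ (Theorem~\ref{shear}), and these
solutions cannot be Bianchi models (Theorem~\ref{nobianchi}).

Section 2.1 recalls the Newtonian theory, section 2.2 constructs the series
and section 2.3 the exact solutions. In section 3 we turn to the Bianchi
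models and in section 4 to the shear-free case. Section 5 is a conclusion.

\section{Newtonian Theory and the Post-Newtonian Approximation to All Orders}

\subsection{Newtonian Flows and Newtonian Limits}

The equation of state $p=p(\rho)$ is smooth and independent of $c$, with
either $p\equiv0$ (dust) or $p'>0$. The cosmological constant is zero. A
\emph{Newtonian flow} is a smooth solution, with $\rho>0$, of
\begin{equation}
\Delta\phi=4\pi G\rho,\quad \partial_t\rho+\dv(\rho v)=0,\quad
\rho(\partial_tv+v\cdot\nabla v+\nabla\phi)+\nabla p=0. \label{EP}
\end{equation}
A \emph{tube} $\Omega$ is the region swept out during $0\le t\le t_1$ by the
matter which initially fills a closed ball. A \emph{smaller tube} $\Omega'$
comes from a concentric ball of smaller radius and the same time interval.
Neither $t_1$ nor the radius need be small.

The Heckmann--Sch\"ucking cosmologies have $\rho=\rho(t)$, $v=V(t)x$ and
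$\phi=\frac12\Phi_{ij}(t)x^ix^j$ with $\Phi$ symmetric, so that
\begin{equation}
\dot\rho+\rho\tr V=0,\qquad \dot V+V^2+\Phi=0,\qquad \tr\Phi=4\pi G\rho.
\label{HS}
\end{equation}
The trace-free part of $\Phi$ is the arbitrary tidal field. After a shift of
$t$, any compact region of such a cosmology lies in a tube.

Put $\e=c^{-1}$ and $\lambda=\e^2$, and use coordinates $x^0=t$, $x^i$. The
Einstein--Euler equations are $\G^{\mu\nu}=T^{\mu\nu}$, where
\[
\G^{\mu\nu}=\frac{c^4}{8\pi G}G^{\mu\nu},\qquad
T^{\mu\nu}=(\rho+\lambda p)u^\mu u^\nu+pg^{\mu\nu},\qquad g(u,u)=-c^2 .
\]
We write $u=u^0Z$ with $Z=\partial_t+v^i\partial_i$. Following \cite{ehlers},
a sequence of solutions with $c\to\infty$ has a given flow as its
\emph{Newtonian limit} if the following hold locally uniformly with all
derivatives:
\begin{itemize}
\item $g^{\mu\nu}\to\diag(0,1,1,1)$ and $\lambda g_{\mu\nu}\to\diag(-1,0,0,0)$;
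\item $\Gamma^i_{00}\to\partial_i\phi$, and the other Christoffel symbols tend
to zero;
\item $\rho$ and $v$ tend to the Newtonian fields.
\end{itemize}

\subsection{The Post-Newtonian Series}

Let $(\rho_0,v_0,\phi_0)$ be a Newtonian flow on a tube $\Omega$. As in the
usual post-Newtonian scheme \cite{rendall92,sr} we write
\begin{equation}
g=-(c^2+2\phi)\,dt^2+2\lambda\zeta_i\,dt\,dx^i
+\big[(1-2\lambda\phi)\delta_{ij}+\lambda^2\psi_{ij}\big]dx^idx^j .
\label{metric}
\end{equation}
We seek $\phi=\sum_{n\ge0}\lambda^n\phi_n$, and similar formal series for
$\zeta,\psi,\rho,v$.

For this metric the Christoffel symbols and $\G^{\mu\nu}$ are regular at
$\lambda=0$. (The terms of order $\lambda^{-1}$ in $\G^{ij}$ cancel because
the same $\phi$ occurs in $g_{00}$ and $g_{ij}$.) At $\lambda=0$ the only
Christoffel symbol left is $\Gamma^i_{00}=\partial_i\phi$, and
\begin{equation}
\begin{split}
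8\pi G\,\G^{00}&=2\Delta\phi,\\
8\pi G\,\G^{0i}&=-\tfrac12(\curl\curl\zeta)_i-2\partial_t\partial_i\phi,\\
8\pi G\,\G^{ij}&=\tfrac12\varepsilon_{ikl}\varepsilon_{jmn}
\partial_k\partial_m\psi_{ln}+(\text{terms in $\phi$ and $\zeta$}).
\end{split}\label{leading}
\end{equation}
Let $\E=\G-T$ and $\F^\nu=\nabla_\mu T^{\mu\nu}$, with coefficients $\E_n$ and
$\F_n$. The equations $\E^{00}_0=0$, $\F_0=0$ are (\ref{EP}), and the Bianchi
identity reads $\nabla_\mu\E^{\mu\nu}=-\F^\nu$. Suppose that $\E$ and $\F$
vanish below order $n$. We remove order $n$ in three steps.

\emph{First}, for $n\ge1$, the equations $\E_n^{00}=0$, $\F_n=0$ are the
linearisation of (\ref{EP}) with known smooth sources:
\begin{equation}
\begin{split}
\Delta\phi_n-4\pi G\rho_n&=s_1,\\
\partial_t\rho_n+\dv(\rho_nv_0+\rho_0v_n)&=s_2,\\
\partial_tv_n+v_0\cdot\nabla v_n+v_n\cdot\nabla v_0
+\nabla\big(p'(\rho_0)\rho_n/\rho_0\big)+\nabla\phi_n&=s_3.
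\end{split}\label{lin}
\end{equation}
Extend $v_0$ and the sources to $[0,t_1]\times\R^3$ with compact support, and
extend $\rho_0$ to a positive function which is constant far away. Set
$\phi_n=\chi\Delta^{-1}\chi(4\pi G\rho_n+s_1)$, where the cut-off $\chi$
equals one near $\Omega$. The operator $\chi\Delta^{-1}\chi$ is bounded from
$H^k$ to $H^{k+2}$. If $p'>0$, the last two equations are then a bounded
perturbation of a symmetrisable hyperbolic system. For dust they are a bounded
perturbation of transport equations for $(\rho_n,v_n)\in H^k\times H^{k+1}$.
In both cases there is a smooth solution on all of $[0,t_1]$.

\emph{Second}, the Bianchi identity now gives $\partial_i\E_n^{0i}=0$. By
(\ref{leading}) we have to solve $\curl\curl\zeta_n=f$ with $\dv f=0$. The
time slices of $\Omega$ are diffeomorphic to a ball, smoothly in $t$, so the
Poincar\'e lemma gives a smooth $a$ with $f=\curl a$. Subtracting a gradient
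makes $\dv a=0$, and then $a=\curl\zeta_n$.

\emph{Third}, the Bianchi identity now gives $\partial_j\E_n^{ij}=0$. We have
to solve
$\varepsilon_{ikl}\varepsilon_{jmr}\partial_k\partial_m(\psi_n)_{lr}=f_{ij}$
for a symmetric, divergence-free $f$. This is Beltrami's representation of a
stress field, and we recall its proof. Write
$f_{ij}=\varepsilon_{jmr}\partial_ma_{ir}$. The symmetry of $f$ says that
$b_{ir}=a_{ir}-\delta_{ir}\tr a$ satisfies $\partial_ib_{ir}=0$. Hence
$b_{ir}=\varepsilon_{ikl}\partial_kd_{lr}$ for some $d$, and
\[
f_{ij}=\varepsilon_{ikl}\varepsilon_{jmr}\partial_k\partial_md_{lr}
-\tfrac12\varepsilon_{jmi}\partial_m\tr b .
\]
Symmetrising in $i,j$ shows that the symmetric part of $d$ is a solution.

No step disturbs the earlier ones, so the induction is complete.

For a Heckmann--Sch\"ucking cosmology we can work with polynomials in $x$.
Give $x$ weight $1$, $\e$ weight $-1$ and $t$ weight $0$. Suppose that
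$\rho,v,\phi,\zeta,\psi$ have weights at most $0,1,2,3,4$. In the coordinates
$(t,\e x)$ the components of $\e^2g$, and hence of its curvature, then have
weight at most $0$. It follows that $\E^{00},\E^{0i},\E^{ij},\F^0,\F^i$ have
weights at most $0,1,2,0,1$. Now use a right inverse of $\Delta$ on
polynomials which raises the degree by two, and the radial Poincar\'e
operator, which raises it by one. Then (\ref{lin}) is a finite system of
linear ordinary differential equations, and all three steps preserve the
weights. Thus we have proved the following.

\begin{theorem}\label{formal}
Every Newtonian flow on a tube is the leading term of a formal solution
(\ref{metric}) of the Einstein--Euler equations to all orders in $c^{-2}$. For
a Heckmann--Sch\"ucking cosmology, with any tidal field, one may take
$\rho_n,v_n,\phi_n,\zeta_n,\psi_n$ to be polynomials in $x$ of degrees at most
$2n$, $2n+1$, $2n+2$, $2n+3$, $2n+4$.
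\end{theorem}

For $n=0$ these are the degrees used in \cite{rain}. There the evolution
equation for $\Phi$ is the part quadratic in $x$ of the corrected Poisson
equation, with $\phi$ kept exactly quadratic and $\rho$ exactly uniform. In
(\ref{lin}) such terms are absorbed by $\phi_1$ and $\rho_1$, and they place
no condition on $\Phi$.

\subsection{Exact Solutions}

The main obstacle is that light crosses $\Omega$ in a time of order $\e$, so
that initial data in $\Omega$ determine almost nothing. We therefore solve
Einstein's equations on $[0,t_1]\times\R^3$ with an additional source outside
a smaller tube $\Omega'$. A prescribed source would not be conserved in the
unknown metric. We restore conservation with an auxiliary field which
propagates too slowly to reach $\Omega'$.

We use the standard existence theory and energy estimates for wave, transport
and symmetric hyperbolic equations, together with the Moser product,
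composition and commutator inequalities \cite[chapters 13 and 16]{taylor}.

\subsubsection{The Background}

Call a function \emph{uniformly smooth} if all its derivatives, in $(t,x)$ and
in any further arguments, are bounded independently of $\e$. Call it
\emph{negligible} if they are all $O(\e^N)$ for every $N$.

By Borel's lemma, a given formal solution is the expansion of uniformly smooth
fields $\bar\phi,\bar\zeta,\bar\psi,\bar\rho,\bar v$ on $[0,t_1]\times\R^3$.
We may take $\bar\rho$ bounded below by a positive number. Outside a fixed
ball we take $\bar\rho$ constant and the other fields zero. Then
$\bar\G-\bar T$ is uniformly smooth, and it is negligible on $\Omega$.

Choose cut-offs $\chi_1,\chi_2,\chi_3$ at $t=0$ and extend them by
$\bar Z\chi_j=0$. We require that $\chi_1=1$ near $\Omega'$, that
$\chi_{j+1}=1$ near the support of $\chi_j$, and that $\chi_3$ is supported in
$\Omega$. Since $\bar v\to v_0$, the margins can be taken independent of $\e$.
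Define the fixed tensor
\begin{equation}
S^{\mu\nu}=(1-\chi_1)(\bar\G^{\mu\nu}-\chi_2\bar T^{\mu\nu}). \label{S}
\end{equation}
It is uniformly smooth, compactly supported and zero where $\chi_1=1$. The
remainder $\bar\G-\chi_2\bar T-S=\chi_1(\bar\G-\bar T)$ is negligible.

Let $\hat g_{\mu\nu}$ be the components of $\e^2g$ in the coordinates $(t,X)$,
where $X=\e x$. In the rest of section 2.3, $\partial$ without an index means
$(\partial_t,\nabla_X)$. The background value of $\hat g$ is the Minkowski
metric plus $\e^2$ times a uniformly smooth function. Its first and second
$\partial$-derivatives are therefore uniformly smooth, and the first carry a
factor $\e$.

The unknown is the deviation $w$ of $\hat g$ from its background value, with
$w=\partial w=0$ at $t=0$. Let $\|\cdot\|_k$ be the $H^k(\R^3)$ norm \emph{in
the variable $x$}, and for $k\ge4$ put
\[
\N_k(w)(t)=\sup_{[0,t]}\big(\|w\|_k+\|\partial w\|_k+\|\partial^2w\|_k\big).
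\]
On a fixed ball $B$, Hardy's inequality gives
$\|f\|_{L^2(B)}\le C\|\nabla_xf\|_0$. Since $\nabla_x=\e\nabla_X$, we obtain
\begin{equation}
\|w\|_{k+1}+\|\e^{-1}\partial w\|_{H^{k+1}(B)}\le C_k\N_k(w). \label{hardy}
\end{equation}
The Christoffel symbols in the coordinates $(t,x)$ are those in $(t,X)$
multiplied by powers $\e^j$ with $j\ge-1$. They are thus smooth functions of
$(\e,\hat g,\e^{-1}\partial\hat g)$, and (\ref{hardy}) controls their change
in $H^{k+1}(B)$ uniformly in $\e$.

Below, $C_k$ denotes constants independent of $\e$, and $\delta_k$ denotes
numbers which are $O(\e^N)$ for every $N$. Neither depends on $w$. Given a
smooth $w$ with $\N_4(w)\le\e$ and all $\N_k(w)$ finite, we construct a
conserved source and from it a new deviation $w'$.

\subsubsection{The Matter and the Auxiliary Field}

Suppose first that $p'>0$, and put $U=(\rho,v)$. Let $e_a$ be a
$g$-orthonormal frame orthogonal to $u$. The $(t,x)$ components of $u$ and
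$e_a$ can be taken smooth in $(\e,\hat g,v)$ up to $\e=0$, where $e_a^0=0$.
Write $\partial u/\partial v^i=N_i^ae_a$, with $N$ invertible. The principal
parts of the energy and momentum equations are
\[
u(\rho)+(\rho+\lambda p)N^a_ie_a(v^i),\qquad
(\rho+\lambda p)N^a_iu(v^i)+p'e_a(\rho).
\]
Multiply these by $p'/(\rho+\lambda p)$ and $N^a_j$ respectively. This gives a
symmetric hyperbolic system
\begin{equation}
\mathsf A^\mu(\e,\hat g,U)\,\frac{\partial U}{\partial x^\mu}
=F(\e,\hat g,\e^{-1}\partial\hat g,U), \label{euler}
\end{equation}
whose coefficients are smooth, with $\mathsf A^0$ positive, up to $\e=0$. The
matter source will be $T_*=\chi_2T$.

For dust we put $U=(\mu,v)$ and $T_*=\mu Z\otimes Z$, with background
$\bar\mu=\chi_2\bar T^{00}$. The equations are
\begin{equation}
\begin{split}
Zv^i&=-(\Gamma^i_{\alpha\beta}-v^i\Gamma^0_{\alpha\beta})Z^\alpha Z^\beta,\\
Z\mu&=-\mu\,(\dv v+\Gamma^\alpha_{\alpha\beta}Z^\beta
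+\Gamma^0_{\alpha\beta}Z^\alpha Z^\beta).
\end{split}\label{dust}
\end{equation}

We modify these systems outside $\{\chi_3=1\}$ in two ways. In the
coefficients, $w$ and $\partial w$ are replaced by $\chi_3w$ and
$\chi_3\partial w$. To the right side of (\ref{euler}), or of the first
equation of (\ref{dust}), we add $1-\chi_3$ times the residual of the
background in that equation. For $w=0$ the background then solves the modified
system everywhere, up to a negligible error of compact support.

The initial data are chosen so that
\begin{equation}
T_*^{0\nu}+S^{0\nu}=\bar\G^{0\nu}\qquad\text{at }t=0. \label{constraint}
\end{equation}
By (\ref{S}) this needs only a negligible change of $\bar U$ on the support of
$\chi_1$. The change exists by the inverse function theorem, because
$T^{0\nu}=(\rho,\rho v)$ at $\e=0$ and $\bar\rho$ is bounded below.

Now apply the energy estimates to $U-\bar U$, using (\ref{hardy}). For
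(\ref{euler}) we work in $H^{k+1}$. For (\ref{dust}) we estimate $v-\bar v$ in
$H^{k+1}$ and then $\mu-\bar\mu$ in $H^k$. The case $k=4$ shows that
$U-\bar U=O(\e)$, so that $U$ exists on $[0,t_1]$ for small $\e$. The Moser
inequalities then bound the stated norms by $C_k(\delta_k+\N_k(w))$ for every
$k$. Using the equations once more, we have in both cases
\begin{equation}
\|U-\bar U\|_k+\|Z(U-\bar U)\|_k\le C_k(\delta_k+\N_k(w)). \label{Uest}
\end{equation}

The unmodified equations hold near the support of $T_*$. For dust this is
because the support of $\mu$ moves with $v=\bar v+O(\e)$. Hence
$\nabla_\alpha T_*^{\alpha\nu}=j^\nu$, where
$j^\nu=T^{\alpha\nu}\nabla_\alpha\chi_2$ if $p'>0$ and $j^\nu=0$ for dust.

The auxiliary field consists of a scalar $m$ and a spatial vector $q$. Fix a
constant $b>0$ and put
\[
Q=m\,\bar Z\otimes\bar Z+\bar Z\otimes q+q\otimes\bar Z
+b^2m\sum_i\partial_{x^i}\otimes\partial_{x^i}.
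\]
We determine $(m,q)$, with zero initial data, from
\begin{equation}
\nabla_\alpha Q^{\alpha\nu}=-\nabla_\alpha S^{\alpha\nu}-j^\nu. \label{Q}
\end{equation}
Subtract $\bar v^i$ times the time component from the $i$th component. The
principal parts become $\bar Zm+\dv q$ and $\bar Zq+b^2\nabla_xm$. Thus
(\ref{Q}) is a linear symmetrisable hyperbolic system whose speed of
propagation relative to $\bar Z$ is $b$, whatever $w$ may be. Its source has
compact support and vanishes in the interior of $\{\chi_1=1\}$. We fix $b$,
independently of $\e$, so small that no signal from the source reaches
$\Omega'$ by the time $t_1$. Then $Q=0$ on $\Omega'$, and $Q$ is supported in
a fixed ball.

On the background the right side of (\ref{Q}) is negligible, by (\ref{S}) and
the Bianchi identity. It involves $U$ only when $p'>0$, and in that case
$U-\bar U$ is controlled in $H^{k+1}$. With (\ref{hardy}) we obtain
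\begin{equation}
\|(m,q)\|_{k+1}+\|Z(m,q)\|_k\le C_k(\delta_k+\N_k(w)). \label{Qest}
\end{equation}
The total source $\Theta=T_*+S+Q$ is exactly conserved with respect to $g$. On
$\Omega'$ it is the stress tensor of the given fluid alone, with $\rho>0$.

\subsubsection{The Metric}

We use gauge source functions \cite{friedrich}. Let $\Xi^\nu$ be
$\hat g^{\alpha\beta}\hat\Gamma^\nu_{\alpha\beta}$ minus its background value.
In the coordinates $(t,X)$, with indices moved by $\hat g$, the reduced
Einstein equations are
\[
\hat R_{\alpha\beta}-\nabla_{(\alpha}\Xi_{\beta)}
=8\pi G\big(\Theta_{\alpha\beta}-\tfrac12\hat g_{\alpha\beta}\tr\Theta\big).
\]
They have the form $\Box w=f$, where $\Box$ is the principal part of the wave
operator of $\hat g$. Passing from $x$ to $X$ multiplies the contravariant
components of $\Theta$ by non-negative powers of $\e$. Hence $f$ is a
uniformly smooth function of $t,x$ and $(w,\partial w,U-\bar U,m,q)$. It is
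negligible, with compact support, when the latter arguments vanish. By
(\ref{Uest}) and (\ref{Qest}),
\begin{equation}
\|f\|_k+\|Zf\|_k\le C_k(\delta_k+\N_k(w)),\qquad \|f(0)\|_k\le\delta_k.
\label{fest}
\end{equation}

Let $w'$ solve the linear equation $\Box w'=f$ with zero data. We claim that
\begin{equation}
\N_k(w')(t)\le C_k\delta_k+C_k\int_0^t\N_k(w)\,dt'. \label{main}
\end{equation}
For dust $f$ is not controlled in $H^{k+1}$. We use its derivative along the
flow instead, an idea which goes back to \cite{bruhat}.

For $|\alpha|\le k$ put $f_\alpha=\nabla_x^\alpha f$ and
$y=\nabla_X\nabla_x^\alpha w'$. Then $\Box y=\nabla_Xf_\alpha+r$, where $r$ is
$\e^{-1}$ times a commutator of $\hat g^{-1}$ with at most $k+1$ derivatives
in $x$, applied to $\partial^2w'$. Since
$\e^{-1}\nabla_x\hat g=\nabla_X\hat g$, the commutator inequality gives
\[
\|r\|_0\le C_k\big(\N_k(w')+\N_k(w)\,\N_4(w')\big).
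\]
In the coordinates $(t,X)$ the field $Z=(1,\e v)$ is uniformly timelike, and
$\partial Z$ and $\partial\hat g$ are bounded. The multiplier $Zy$ therefore
yields an energy equivalent to $\|\partial y\|_0^2$, with errors
$O(\|\partial y\|_0^2+\|r\|_0\|\partial y\|_0)$. Integrating the remaining term
by parts, first in $X$ and then along $Z$, gives
\[
\int Zy\cdot\nabla_Xf_\alpha\,dx
=-\frac{d}{dt}\int f_\alpha\,\nabla_X\!\cdot y\,dx
+\int(Zf_\alpha)\,\nabla_X\!\cdot y\,dx
+O(\|f_\alpha\|_0\|\partial y\|_0).
\]
By (\ref{Uest}), (\ref{fest}) and the commutator inequality,
$\|Zf_\alpha\|_0\le C_k(\delta_k+\N_k(w))$. Integration along $Z$ then bounds
$\|f(t)\|_k$ by the right side of (\ref{main}). The boundary term is absorbed
by the Cauchy--Schwarz inequality, and so
\[
\|\nabla_X\partial w'(t)\|_k\le C_k\delta_k
+C_k\int_0^t\Big(\N_k(w')+\N_k(w)\big(1+\N_4(w')\big)\Big)dt'.
\]
The equation itself gives $\partial_t^2w'$, and integration in time gives
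$\partial w'$ and $w'$. Gronwall's inequality now proves (\ref{main}), first
for $k=4$, which bounds $\N_4(w')$, and then for all $k$.

Iterate the map $w\mapsto w'$ starting from $w=0$. By (\ref{main}) every
iterate satisfies $\N_k\le C_k\delta_ke^{C_kt}$ for all $k$. In particular the
assumption $\N_4\le\e$ persists when $\e$ is small.

Fix such an $\e$. The differences of successive iterates obey equations of the
same form, with zero data and with coefficients bounded in every $C^k$ norm in
space. For dust one uses
$Z_1(\mu_1-\mu_2)=Z_1\mu_1-Z_2\mu_2-(v_1-v_2)\cdot\nabla\mu_2$. The same
estimates give
\[
\N_4(w_{j+1}-w_j)(t)\le C(\e)\int_0^t\N_4(w_j-w_{j-1})\,dt'.
\]
The iterates therefore converge on $[0,t_1]$ in $\N_4$, and by interpolation
in every $\N_k$. Higher time derivatives follow from the equations at the cost
of finitely many powers of $\e^{-1}$. Hence the limit is smooth, and $w$ and
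$U-\bar U$ are negligible.

It remains to check the gauge. Initially $\Xi=0$. The components $G^{0\nu}$
contain no second time derivatives, so (\ref{constraint}) says that the
constraints hold at $t=0$. With the reduced equations this gives
$\partial_t\Xi=0$ there. Since $\Theta$ is conserved, the Bianchi identity is
a homogeneous linear wave equation for $\Xi$, and $\Xi$ vanishes. Thus
$\G=\Theta$ everywhere, and we arrive at our main result.

\begin{theorem}\label{exact}
Let a Newtonian flow on a tube $\Omega$ be given, together with any formal
solution extending it. On every smaller tube $\Omega'$, for all sufficiently
large $c$, there is a smooth exact solution of the Einstein--Euler equations
with the same equation of state, and the formal solution is the asymptotic
expansion of this family in every $C^k(\Omega')$.

In particular, on any compact region, every Heckmann--Sch\"ucking cosmology is
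a Newtonian limit of exact solutions which have post-Newtonian expansions to
all orders.
\end{theorem}

\section{Newtonian Limits of the Bianchi Cosmologies}

\subsection{Dust in a Comoving Frame}

From now on $p=0$. Let $y^i$ be coordinates which are constant along $u$, and
let $D_i$ be the vector fields orthogonal to $u$ with $D_iy^j=\delta^j_i$. A
dot denotes $u$ applied to components. Put
\[
h_{ij}=g(D_i,D_j),\qquad
B_{ij}=g(\nabla_{D_i}u,D_j)=\theta_{ij}+\omega_{ij},\qquad
\theta_{ij}=\tfrac13\theta h_{ij}+\sigma_{ij},
\]
where $\theta$, $\sigma$ and $\omega$ are the expansion, shear and rotation.
Since $u$ is geodesic,
\begin{equation}
[u,D_i]=0,\quad [D_i,D_j]=2\lambda\omega_{ij}u,\quad
\dot h_{ij}=2\theta_{ij},\quad \dot\omega_{ij}=0. \label{comm}
\end{equation}
The connection is $\nabla_{D_i}u=\nabla_uD_i=B_i{}^kD_k$ and
$\nabla_{D_i}D_j=\Upsilon^k_{ij}D_k+\lambda B_{ij}u$. Here $\Upsilon$ is given
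by Christoffel's formula for $h$ with $D_i$ in place of partial derivatives.
Let $\mathcal D$ be the corresponding covariant derivative, and let
\[
r_{ij}=D_k\Upsilon^k_{ij}-D_i\Upsilon^k_{kj}
+\Upsilon^k_{kl}\Upsilon^l_{ij}-\Upsilon^k_{il}\Upsilon^l_{kj}.
\]
Conservation of mass is $\dot\rho=-\theta\rho$. Contracting the curvature of
the connection gives Einstein's equations in the familiar form
\begin{align}
\dot\theta+B_i{}^kB_k{}^i+4\pi G\rho&=0, \label{ray}\\
\mathcal D_kB_i{}^k-D_i\theta&=0, \label{mom}\\
\lambda\big(4\pi G\rho h_{ij}-\dot\theta_{ij}-\theta\theta_{ij}
+2\theta_{ik}\theta^k{}_j-2\omega_{ik}\omega_j{}^k\big)&=r_{(ij)}. \label{ric}
\end{align}

\subsection{The Bianchi Universes}

By a \emph{Bianchi model} we mean a dust solution with $\rho>0$ and a local
three-dimensional isometry group acting simply transitively on spacelike
hypersurfaces. Tilt is allowed \cite{ke}. In a sequence of such models the
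type, tilt and structure constants may vary freely, and we do not assume that
the Killing fields converge.

The \emph{history} of a flow line consists of $\rho$ and the matrix $V$ of
$\nabla u$ in a parallel orthonormal frame, as functions of proper time. In a
Newtonian limit the histories converge with all derivatives, because $\rho$,
$u$ and the connection do. A history is unchanged when $g$ is replaced by
$\e^2g$, so in studying it we may put $\lambda=1$.

Every Bianchi model has a Heckmann--Sch\"ucking limit, by a familiar scaling.
In Fermi coordinates $(t,X)$ about a flow line its metric $\hat g$ is
Minkowskian up to $O(|X|^2)$, with
$\hat g_{00}=-1-\Phi_{ij}X^iX^j+O(|X|^3)$. Setting $X=\e x$ and
$g=\e^{-2}\hat g$ gives the solution of (\ref{HS}) with the same history. We
now show that arbitrary sequences cannot bring back the free functions.

Let $s$ be proper time measured from one orbit. The group acts simply
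transitively on the local space of flow lines. Take an invariant frame $e_i$
there, with dual $e^i$ and $[e_i,e_j]=C^k_{ij}e_k$, and now let $D_i$ be the
lifts of $e_i$ orthogonal to $u$. The functions $A_i=D_is$ are invariant and
satisfy $\dot A_i=D_i\dot s=0$, so they are constants. Thus
\begin{equation}
g=-(ds-A_ie^i)^2+h_{ij}(s)e^ie^j,\qquad |A|_h<1,\qquad
2\omega_{ij}=-C^k_{ij}A_k. \label{bianchi}
\end{equation}
The inequality says that the orbits are spacelike. The last identity follows
by applying $[D_i,D_j]=C^k_{ij}D_k+2\omega_{ij}u$ to $s$.

The components of the Ricci tensor tangent to the orbits are
$\frac12(1-|A|_h^2)\ddot h_{ij}$ plus rational functions of $C,A,h,\dot h$. So
$h$, $\dot h$, $\rho$ and the parallel frame obey a rational system of
ordinary differential equations. At a given instant choose $e_i$ so that $D_i$
is the parallel frame. Every derivative of the history at that instant is then
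a universal rational function of the data $(C,A,\dot h,\rho)$.

The data which satisfy the Jacobi identity and the constraints, with $|A|<1$
and $\rho>0$, form a semi-algebraic set. To bound its dimension, boost the
frame $D_i$ until it is tangent to the orbit. Record the structure constants
and the second fundamental form of the orbit in the boosted frame. These
determine the energy and momentum densities through the constraints. They
therefore determine $\rho$ and $A$, and then $C$ and $\dot h$. So this
semi-algebraic map is injective. In the usual decomposition
\begin{equation}
C^k_{ij}=\varepsilon_{ijl}n^{lk}+a_i\delta^k_j-a_j\delta^k_i,\qquad
n^{kl}=n^{lk}, \label{na}
\end{equation}
the Jacobi identity is $n^{kl}a_l=0$, whose solutions form a set of dimension
six. The second fundamental form has six components. Hence the set of data has
dimension at most twelve.

The dimension of a semi-algebraic set does not increase under semi-algebraic
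maps, and equals that of its Zariski closure \cite[section 2.8]{bcr}.
Algebraic sets are closed, so they also contain the limits of the derivatives
of histories. Finally, thirteen polynomial functions on a set of dimension at
most twelve satisfy a polynomial relation, and $\Phi=-\dot V-V^2$. This proves
the following.

\begin{theorem}\label{closure}
For each $N$ there is a real algebraic set of dimension at most twelve which
contains $(\rho,V,\dot\rho,\dot V,\dots,\rho^{(N)},V^{(N)})(t)$ for every
Heckmann--Sch\"ucking cosmology that is a Newtonian limit of Bianchi models.
In particular each component $f$ of the tidal field satisfies
$P(f,\dot f,\dots,f^{(12)})=0$, where $P$ is a non-zero polynomial independent
of the cosmology.
\end{theorem}

\section{Newtonian Theory and the Post-Newtonian Approximation of Shear-Free
Cosmologies}

\subsection{The Newtonian Shear-Free Universe}

Put $\sigma=0$ in (\ref{HS}) and write $\theta=3\dot\ell/\ell$. Then
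$M=\frac{4\pi G}{3}\rho\ell^3$ and
$\varpi^2=\frac12\omega_{ij}\omega^{ij}\ell^4$ are constant, and
\begin{equation}
\dot\ell^2=\frac{2M}{\ell}-\frac{2\varpi^2}{3\ell^2}+E \label{friedmann}
\end{equation}
for a constant $E$. If $\varpi\ne0$, then $\ell$ stays away from zero
\cite{hs,sss}.

By Theorem~\ref{exact}, any compact part of this universe, including the
bounce, is a limit of exact dust solutions. Their shear has an expansion in
$\lambda$ whose leading term is the Newtonian shear. It is therefore
$O(c^{-2})$ with all derivatives, and the same holds for any shear-free
Newtonian dust flow. Ellis's theorem shows only that the shear is not
identically zero. We next show that it cannot be moved to a higher order.

\subsection{The Post-Newtonian Shear}

Consider any sequence of dust solutions with a Newtonian limit. No expansion
in $c^{-1}$ is assumed. Let $\mathcal U$ be an open set containing a point at
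which $\theta\ne0$ and $\omega\ne0$ in the limit. We seek a lower bound for
$\int_{\mathcal U}|\sigma|$. We may suppose that the limit is shear-free on
$\mathcal U$, since otherwise the integral stays away from zero.

Choose $y^i=x^i$ on a time slice through the point. Near the point all the
quantities of section 3.1 then converge with all derivatives. Write $f\simeq0$
if $f$ is a linear combination of the $\sigma_{ij}$ and their
$(t,x)$-derivatives up to a fixed order, with coefficients bounded in every
$C^k$ uniformly in $c$. This relation is preserved by $u$, by $D_i$ and by
multiplication by such coefficients. The elimination which follows is that of
\cite{sss} in different variables. What we add is control of the shear terms
uniformly in $c$.

Write $h=\ell^2\gamma$ with $\det\gamma=1$, and put
\begin{gather*}
H=\dot\ell/\ell=\theta/3,\qquad M=\tfrac{4\pi G}{3}\rho\ell^3,\qquad
z_i=D_i\ln\ell,\qquad Y_i=\ell^2D_iH,\\
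W_i{}^k=\omega_{ij}\gamma^{jk},\qquad \varpi^2=-\tfrac12\tr W^2.
\end{gather*}
Then $\dot M=0$, $\dot z=\ell^{-2}Y$ and $\dot\gamma=2\ell^{-2}\sigma\simeq0$.
By (\ref{comm}), any smooth expression in $\gamma$, $\omega_{ij}$, $M$ and
their $D$-derivatives has time derivative $\simeq0$.

Let $J_i$ be the divergence $\mathcal D^k\omega_{ik}$ formed with $\gamma$ in
place of $h$, so that $\dot J\simeq0$. The conformal change of the connection
gives $\mathcal D^k\omega_{ik}=\ell^{-2}(J-Wz)_i$. Equation (\ref{mom})
becomes $2Y\simeq J-Wz$, and therefore
\begin{equation}
\dot Y\simeq-\tfrac12\ell^{-2}WY. \label{Ydot}
\end{equation}
Equation (\ref{ray}) becomes
\begin{equation}
\dot H+H^2+M\ell^{-3}-\tfrac23\varpi^2\ell^{-4}\simeq0. \label{ray2}
\end{equation}
Apply $3\ell^4D_i$ to this, and use $D\dot H+2H\,DH=\ell^{-2}\dot Y$ and
(\ref{Ydot}). With $P=DM-3Mz$ we find
\[
-\tfrac32WY+3\ell P-2D(\varpi^2)+8\varpi^2z\simeq0 .
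\]
Since $\dot P=-3M\ell^{-2}Y$, a time derivative and division by $\dot\ell$
give
\[
3P+KY\simeq0,\qquad
K=\frac{\frac34W^2+8\varpi^2-9M\ell}{\ell^2\dot\ell}.
\]
One more time derivative gives
\begin{equation}
LY\simeq0,\qquad L=\ell^2\dot K-\tfrac12KW-9M. \label{L}
\end{equation}

We evaluate $L$ in the limit, along the flow line through our point. There $M$
and $W$ are constant, $W$ has eigenvalues $0$ and $\pm i\varpi$, and
(\ref{ray2}) integrates to (\ref{friedmann}). The eigenvalues of $L$ belonging
to $\pm i\varpi$ have imaginary parts
\[
\mp\frac{\varpi\,(\frac{29}{4}\varpi^2-9M\ell)}{2\ell^2\dot\ell},
\]
which vanish for only one value of $\ell$. The third eigenvalue is
\[
-18M-(8\varpi^2-9M\ell)\frac{\Pi'(\ell)}{2\Pi(\ell)},\qquad
\Pi(\ell)=\ell^4\dot\ell^2=E\ell^4+2M\ell^3-\tfrac23\varpi^2\ell^2 .
\]
This rational function has a pole at $\ell=0$ with residue $-8\varpi^2$, so it
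has finitely many zeros. The same is true of
$\dot H=-3M\ell^{-3}+\frac43\varpi^2\ell^{-4}-E\ell^{-2}$.

Since $\dot\ell\ne0$, we can move a little along the flow line to a point of
$\mathcal U$ at which $\det L$, $\dot H$ and some component $\omega_{ij}$ are
all non-zero in the limit. For large $c$ they are bounded away from zero on a
fixed neighbourhood of this point. There (\ref{L}) gives $D_iH\simeq0$, and by
(\ref{comm})
\[
2\lambda\,\omega_{ij}\dot H=D_iD_jH-D_jD_iH\simeq0 .
\]
Hence $\lambda\simeq0$. Multiply this relation by a fixed bump function of
integral one, and move all derivatives off $\sigma$ by integration by parts.
The result is $\lambda\le C\int_{\mathcal U}|\sigma|$, with $C$ independent of
$c$. Together with section 4.1 this gives a sharp post-Newtonian form of
Ellis's theorem.

\begin{theorem}\label{shear}
Let a sequence of Einstein--dust solutions have a Newtonian limit with
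$\theta\ne0$ and $\omega\ne0$ at some point of an open set $\mathcal U$. Then
\[
\liminf_{c\to\infty}\;c^2\int_{\mathcal U}|\sigma|\,dt\,d^3x>0 .
\]
Conversely, every shear-free Newtonian dust flow on a tube is, on each smaller
tube, a limit of exact dust solutions with $\sigma=O(c^{-2})$ in every $C^k$
norm.
\end{theorem}

\subsection{Shear-Free Limits of Bianchi Universes}

Suppose finally that a sequence of Bianchi models has a shear-free Newtonian
limit with $\omega\ne0$ on some flow line. We derive a contradiction. Put
$\lambda=1$ and use (\ref{bianchi}), with $D_i$ equal to the parallel frame at
$s=0$. Since the histories converge, $h_{ij}(s)$, $\omega_{ij}$ and $\rho(s)$
converge with all derivatives. We pass to subsequences freely, so that $A$
converges too.

Let $\kappa$ be the norm of $C^k_{ij}$, and let $\omega_i$ be the one-form
dual to $\omega_{ij}$. Let $\mathring\nabla$ and $\mathring R_{ij}$ be the
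connection and Ricci tensor of the invariant metric $h(s)$ at fixed $s$.

\emph{Suppose that $\kappa$ is bounded.} Then the metrics (\ref{bianchi})
converge to an exact shear-free dust solution with $\omega\ne0$. By Ellis's
theorem it has $\theta=0$. So $h$ is constant, $\mathcal D=\mathring\nabla$ on
$\omega$, and $r_{ij}=\mathring R_{ij}$. Equations (\ref{ray}) and (\ref{ric})
give $4\pi G\rho=2\omega_i\omega^i$ and $\mathring R_{ij}=2\omega_i\omega_j$.
The one-form $\omega_i$ is closed by (\ref{mom}), is co-closed because
$2\omega_{ij}=(dA)_{ij}$, and has constant length. Bochner's formula gives
\[
0=\mathring\nabla_i\omega_j\mathring\nabla^i\omega^j+2(\omega_i\omega^i)^2,
\]
which is impossible.

\emph{Suppose that $\kappa\to\infty$.} We work at $s=0$. In coordinates
$(s,y)$ we have $D_i=\partial_i+A_i\partial_s$, and so
\[
\Upsilon^k_{ij}=\mathring\Gamma^k_{ij}
+A_i\theta^k{}_j+A_j\theta^k{}_i-A^k\theta_{ij}.
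\]
The tensor $\partial_s\mathring\Gamma$ is linear in
$\mathring\nabla\theta_{ij}=\mathring\nabla\sigma_{ij}$. An invariant tensor
$X$ satisfies $|\mathring\nabla X|=O(\kappa|X|)$, so that
$\mathring\nabla\sigma=o(\kappa)$. Equations (\ref{mom}) and (\ref{ric})
therefore give
\begin{equation}
\mathring\nabla^j\omega_{ij}=o(\kappa),\qquad
\mathring R_{ij}=O(|\mathring\nabla A|)+o(\kappa). \label{large}
\end{equation}

In particular $\mathring R_{ij}=O(\kappa)$. The Ricci tensor is quadratic in
$C$, so $C/\kappa$ converges to the structure constants of a non-abelian Lie
algebra with a Ricci-flat, hence flat, metric. By
\cite[Theorem 1.5]{milnor}, a flat metric Lie algebra is the orthogonal sum of
an abelian ideal and an abelian subalgebra acting on it by skew maps. Rotate
the frames so that $n=\diag(n_1,n_2,n_3)$ in (\ref{na}). After relabelling,
Milnor's theorem says that
\[
n_1/\kappa\to\nu,\qquad n_2/\kappa\to\nu,\qquad n_3/\kappa\to0,\qquad
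a/\kappa\to0,\qquad\nu\ne0 .
\]

In the limiting algebra the only closed invariant one-forms are the multiples
of $e^3$, and these are parallel. The limit of $A$ is closed there, because
$dA$ is bounded. Hence $\mathring\nabla A=o(\kappa)$, and (\ref{large})
improves to $\mathring R_{ij}=o(\kappa)$. The limit of $\omega_i$ is closed by
the first equation of (\ref{large}). It is thus a non-zero multiple of $e^3$,
and $\omega_{12}$ stays away from zero.

Since $n_1n_2\ne0$, the Jacobi identity gives $a_1=a_2=0$ and $n_3a_3=0$. By
(\ref{bianchi}), $2\omega_{12}=-n_3A_3$ with $|A_3|<1$. So $n_3$ stays away
from zero, and $a=0$. For $a=0$ the Ricci tensor satisfies
\cite[Theorem 4.3]{milnor}
\[
\mathring R_{11}+\mathring R_{22}=n_3(n_1+n_2-n_3),
\]
and the right side is not $o(\kappa)$. This is again a contradiction.

\begin{theorem}\label{nobianchi}
A shear-free Newtonian limit of Bianchi models is irrotational. In particular
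no rotating shear-free Heckmann--Sch\"ucking cosmology is a limit of Bianchi
models, however slowly their shear is allowed to vanish.
\end{theorem}

The classical results for homogeneous models (see \cite{ke,ellis11}) concern a
single solution with exactly zero shear. They do not apply to the sequences
with $\kappa\to\infty$.

\section{Conclusion}

We have shown that, locally, general relativity places no restriction on
Newtonian cosmology. Every Heckmann--Sch\"ucking model, and indeed every
smooth flow of positive density, is approached by exact solutions with
post-Newtonian expansions of all orders. The five arbitrary functions
represent the influence of sources outside the region considered, and adding
post-Newtonian terms cannot determine them.

The two improvements sought in \cite{rain} do hold for dust when homogeneity is
imposed on the relativistic solutions. At most twelve parameters then remain,
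and the rotating shear-free universes are excluded. Without that assumption
these universes are genuine limits, and Ellis's theorem appears as an
unavoidable shear of first post-Newtonian order.

The solutions of Theorem~\ref{exact} are local, and their expansions are
asymptotic. We assert no energy condition for the auxiliary source outside the
tube, and no completeness, so there is no conflict with the singularity
theorems. Theorems~\ref{closure}--\ref{nobianchi} have been proved for dust
only, and their extension to fluids with pressure is left open.

\end{document}
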